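# Trapped modes for linear elasticity: the case of nonzero Poisson ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a traction-free elastic semi-strip has an eigenvalue embedded in its continuous spectrum for a Poisson ratio between $1/5$ and $1/4$. We establish the analogous result for every semi-infinite circular rod or tube, and show that each Poisson ratio in $(0,1/10]$ is realised by some tube. Earlier existence results for these bodies either assume zero Poisson ratio or rely on numerical computation.

**MSC2020:** Primary 35P05. Secondary 35Q74, 74J20.

**Keywords:** elasticity, edge resonance, trapped modes, embedded eigenvalues, mixed boundary conditions.

## §1. Introduction

The free end of an elastic bar can vibrate at a definite frequency while the rest of the bar stays almost still. This is known as *edge resonance*. Extensional waves travel along the bar at every frequency, so the vibration normally leaks away. The purpose of this paper is to prove that, for a suitable nonzero Poisson ratio, it does not leak at all.

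Our argument has a parallel in the mechanism used by Capoferri and Mann [2] to compute a second Weyl coefficient. Mixed boundary conditions do not convert transverse waves into longitudinal ones, so the elasticity problem splits into simpler problems on the half-line. We show that, at one special frequency, a splitting of this kind survives when the end of the bar is free.

Subsections 1.1 and 1.2 fix the setting, and subsection 1.3 contains the history of the problem and our results.

Section 2 proves Theorem 1.3. We collect estimates on the cross-section (subsection 2.1), split off the propagating wave (subsection 2.2), and solve a variational problem in the remaining subspace (subsection 2.3).

Section 3 treats the individual geometries and proves the quantitative Theorem 1.4.

### §1.1. Elastic bars

Let $\Omega=(0,\infty)\times\omega\subset\mathbb R^{1+m}$, with points $(x,y)$ and $r=|y|$. We consider three kinds of bar:

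* the *semi-strip*, with $m=1$ and $\omega=(-r_1,r_1)$;
* the *rod*, with $m=2$ and $\omega=\{r<r_1\}$;
* the *tubes*, with $m=2$ and $\omega=\{r_0<r<r_1\}$, $r_0>0$.

In the first two cases we put $r_0=0$. We write $t=r_0/r_1$.

The material has unit density and Lamé parameters $\mu>0$, $\lambda\ge0$. Its Poisson ratio is
$$\nu=\frac{\lambda}{2(\lambda+\mu)}\in[0,1/2).$$
The traction-free elasticity operator is the self-adjoint operator generated by the form
$$\mathcal E[\mathbf u]=\int_\Omega\lambda(\operatorname{div}\mathbf u)^2+2\mu|e(\mathbf u)|^2,\qquad \mathbf u\in H^1(\Omega;\mathbb R^{1+m}),$$
where $e(\mathbf u)$ is the symmetrised gradient. Summing Korn's inequality over pieces of unit length shows that $\mathcal E[\mathbf u]+\|\mathbf u\|^2$ is equivalent to $\|\mathbf u\|_{H^1}^2$.

The operator commutes with the action of $O(m)$ on the cross-section. Let $\mathbf H\subset H^1$ be the space of invariant, or *extensional*, fields
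$$\mathbf u=\bigl(a(x,r),\ b(x,r)\,y/r\bigr),$$
which we abbreviate as $\mathbf u=(a,b)$. We denote by $\mathcal L$ the part of the operator acting on extensional fields. For these fields the divergence and the shear strain are
$$\operatorname{div}\mathbf u=a_x+Db,\qquad \gamma:=a_r+b_x,\qquad\text{where } Db:=b_r+(m-1)b/r .$$

### §1.2. Boundary conditions and the Lamé wave

Let $\sigma=\lambda\operatorname{div}\mathbf u+2\mu a_x$ be the axial stress. On the end $x=0$ we distinguish three sets of conditions, named as in [2]:

* free: $\sigma=0$ and $\gamma=0$;
* Dirichlet-free (DF): $b=0$ and $\sigma=0$;
* free-Dirichlet (FD): $\gamma=0$ and $a=0$.

The mixed conditions DF and FD express a parity under reflection in the plane $x=0$. They send each wave back as its own mirror image. A free end, in general, couples it to all the others.

There is one classical exception. For radial fields $b(r)y/r\in H^1(\omega)$, consider the quotient
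$$\int_{r_0}^{r_1}\Bigl(b'^2+(m-1)\frac{b^2}{r^2}\Bigr)r^{m-1}dr\ \Big/\int_{r_0}^{r_1}b^2r^{m-1}dr. \tag{1.1}$$
Its minimum $k^2$ is a simple Sturm–Liouville eigenvalue with a positive eigenfunction $f$. Putting $F:=Df$, we have
$$F'=-k^2f,\qquad f'=0\ \text{ on }\partial\omega. \tag{1.2}$$

For the semi-strip $k=\pi/(2r_1)$. For the rod $k=R/r_1$, where $R$ is the first positive zero of $J_1'$. For a tube, $k$ is the first positive root of
$$J_1'(kr_0)Y_1'(kr_1)=J_1'(kr_1)Y_1'(kr_0).$$

The *Lamé wave* $(F\cos kx,\ kf\sin kx)$ is divergence-free and has zero traction on the lateral boundary. It solves the equations of elasticity with spectral parameter
$$\Lambda_L:=2\mu k^2 .$$
It satisfies the DF conditions on the end. Its shear strain vanishes identically, so it satisfies the free conditions too.

### §1.3. Statement of the problem and main results

We first recall what is known. The lowest dispersion branch of the infinite bar is continuous, starts at zero and is unbounded, which gives the following standard fact.

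**Fact 1.1.** *The essential spectrum of $\mathcal L$ is $[0,\infty)$.*

Every eigenvalue of $\mathcal L$ is therefore embedded, although the symmetry of the bar has already been used. The corresponding eigenfunctions are called *trapped modes*.

Edge resonance was observed by Shaw [14] in 1956 and by Oliver [10] in 1957; see [9] for a survey. The first existence proof came four decades later.

**Theorem 1.2** (Roitberg, Vassiliev and Weidl [13]; Holst and Vassiliev [7]). *If $\nu=0$, the traction-free semi-strip and rod have a positive embedded eigenvalue.*

When $\nu=0$, the fields whose axial component has zero mean on every cross-section form an invariant subspace, in which the variational principle applies. This invariance is lost for $\nu\ne0$. The results on perturbed strips and plates in [4, 5] rest on the same decomposition and also assume $\nu=0$.

For $\nu\ne0$ the eigenvalue generally becomes a complex resonance. Computations by Zernov, Pichugin and Kaplunov [15] and by Pagneux [11] indicate that, for the semi-strip, it returns to the real axis at $\nu\approx0.2248$, at the Lamé frequency. Pagneux [12] found the corresponding value $\nu\approx0.127$ for the rod. The authors of [15] explain the effect by the orthogonality of the edge mode to the Lamé wave. They also give a semi-analytical existence argument, which uses a numerically computed augmented scattering matrix. To our knowledge, no complete proof has been given for any of these bars and any $\nu\neq0$.

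Our main result supplies one.

**Theorem 1.3.** *Let $\Omega$ be a semi-strip, a rod or a tube. There is a number $\nu_*\in(0,1/2)$, depending only on $m$ and $t$, such that $\Lambda_L$ is an eigenvalue of $\mathcal L$ for $\nu=\nu_*$. For $\nu_*<\nu<1/2$ it is not an eigenvalue.*

The number $\nu_*$ has a variational characterisation, which leads to the following.

**Theorem 1.4.**

(a) *For the semi-strip, $1/5<\nu_*<1/4$. This is the only Poisson ratio in $[1/5,1/2)$ for which $\Lambda_L$ is an eigenvalue of $\mathcal L$, and the eigenvalue is simple.*

(b) *For the rod, $\nu_*>1/10$.*

(c) *For every $\nu\in(0,1/10]$ there is a tube with $\nu_*=\nu$.*

Some comments are in order.

(i) The bounds in (a) and (b) agree with the computed values quoted above. Part (c) shows that trapped modes occur for a whole interval of materials.

(ii) The semi-strip is understood in plane strain. In plane stress $\lambda$ is replaced by $2\lambda\mu/(\lambda+2\mu)$, and (a) gives a Poisson ratio between $1/4$ and $1/3$.

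(iii) Apart from elementary arithmetic, the only numerical inputs are $R=1.84118\ldots$ and the first positive zero $j_{1,1}=3.83170\ldots$ of $J_1$; see [1, Table 9.5].

(iv) We make no claim about eigenvalues other than $\Lambda_L$, or about complex resonances.

## §2. Proof of Theorem 1.3

We fix the frequency and treat $\lambda$ as the spectral parameter. After rescaling we may assume that $\mu=1$ and $k=1$, so that $\Lambda_L=2$.

### §2.1. The cross-section

Let $\langle\cdot,\cdot\rangle$ and $|\cdot|_\omega$ be the inner product and norm of $L^2(r_0,r_1)$. We use the measure $\frac4\pi dr$ if $m=1$ and $r\,dr$ if $m=2$. The symbol $\|\cdot\|$ denotes the $L^2$ norm which also includes integration in $x$. We normalise $|f|_\omega=1$ and put
$$\rho:=|F|_\omega^2,\qquad \kappa:=2\rho-1,\qquad c:=\frac{\lambda}{\lambda+2}.$$
For the semi-strip, $r_1=\pi/2$, $f=\sin r$, $F=\cos r$ and $\rho=1$.

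Set
$$\mathcal D[b]:=|b'|_\omega^2+(m-1)|b/r|_\omega^2,\qquad \mathcal B[b]:=\mathcal D[b]-|b|_\omega^2 .$$
The form $\mathcal B$ is nonnegative, and its null space is spanned by $f$. Up to a constant positive factor, $\mathcal E-2\|\cdot\|^2$ equals
$$Q_\lambda[\mathbf u]=\lambda\|a_x+Db\|^2+\|\gamma\|^2+2\|a_x\|^2-2\|a\|^2+2\int_0^\infty\mathcal B[b]\,dx. \tag{2.1}$$
Thus $\Lambda_L$ is an eigenvalue of $\mathcal L$ if and only if some nonzero $\mathbf u\in\mathbf H$ satisfies $Q_\lambda[\mathbf u,\mathbf v]=0$ for all $\mathbf v\in\mathbf H$.

Let $N$ be the first nonzero Neumann eigenvalue of the Laplacian on radial functions on $\omega$. Then
$$|g'|_\omega^2\ge N|g-\bar g|_\omega^2,$$
where $\bar g$ is the mean of $g$.

**Lemma 2.1.** *We have $F>0$ on $(r_0,r_1)$ and $\rho\ge1$. If $m=2$, then $N>4.33$ and*
$$\rho>\frac{4N-2}{(N-1)^2}. \tag{2.2}$$

*Proof.* Only the case $m=2$ needs an argument. Equation (1.2) reads $(rf')'=(1/r-r)f$, and $rf'$ vanishes at both endpoints. Hence $r_0<1<r_1$, the function $f$ is increasing, and $F>0$.

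Put $f_i=f(r_i)$ and $s=f_0/f_1\in[0,1)$. Expanding $|f'+f/r|_\omega^2$ and integrating the identity $\bigl(r^2f'^2+(r^2-1)f^2\bigr)'=2rf^2$, we obtain
$$\rho=1+f_1^2(1-s^2),\qquad f_1^2=\frac{2}{r_1^2-1+(1-r_0^2)s^2}. \tag{2.3}$$
In particular $\rho\ge1$.

For $b=J_1(Rr/r_1)$, integration by parts gives
$$\mathcal D[b]-(R/r_1)^2|b|_\omega^2=-r_0b(r_0)b'(r_0)\le0 .$$
Using this function and $b=\sqrt r$ in (1.1), we find
$$r_1^2\le R^2<3.39,\qquad r_1^2(1+t+t^2)\le15/4. \tag{2.4}$$

If $g$ is the Neumann eigenfunction for $N$, then $v=\sqrt r\,g'$ vanishes at both endpoints and solves $-v''+\frac{3}{4r^2}v=Nv$. Comparison with the interval $(0,r_1)$, and with the equation without potential, gives
$$N\ge\frac{j_{1,1}^2}{r_1^2}>4.33,\qquad N\ge\frac{\pi^2}{(r_1-r_0)^2}\ge\frac{4\pi^2(1+t+t^2)}{15(1-t)^2}. \tag{2.5}$$

The right-hand side of (2.2) decreases in $N$. If $t\ge2/9$, then (2.5) gives $N>5.5$. The right-hand side of (2.2) is then less than $1$, and we are done.

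Suppose that $0<t\le2/9$. The equations $F'=-f$ and $(rf-r^2f')'=r^2f$ give
$$\int_{r_0}^{r_1}f\,dr=\frac{f_0}{r_0}-\frac{f_1}{r_1},\qquad \int_{r_0}^{r_1}r^2f\,dr=r_1f_1-r_0f_0 .$$
Both $f$ and $r^2$ increase. By Chebyshev's integral inequality, the second integral is at least $r_1^2(1+t+t^2)/3$ times the first. This rearranges to
$$s\le1-\frac{(1-t)^3}{1+t+4t^2}<0.67. \tag{2.6}$$
The same holds for $t=0$, where $s=0$. Now (2.3) and (2.4) give
$$\rho>1+\frac{2(1-0.45)}{2.39+0.45}>1.387 .$$
At $N=4.33$ the right-hand side of (2.2) is less than $1.382$. ∎

**Lemma 2.2.** *There are constants $M,K>0$ with $M>K+2$ such that*
$$M|g|_\omega^2\le|g'|_\omega^2\quad\text{whenever }\langle g,F\rangle=0, \tag{2.7}$$
$$|b|_\omega^2\le K\bigl(X^2+\mathcal B[b]\bigr),\quad\text{where } X:=\rho^{-1/2}\langle Db,F\rangle. \tag{2.8}$$
*For $m=2$ one can take*
$$M=N-\frac1\rho,\qquad K=\frac{3N-1}{\rho(N-1)}-1. \tag{2.9}$$

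*Proof.* Let $\psi$ be the angle between $F$ and the constant function $1$. If $g\perp F$, then $|g-\bar g|_\omega\ge|g|_\omega\cos\psi$. So (2.7) holds for any $M\le N\cos^2\psi$.

For $m=1$ we take $M=N\cos^2\psi=32/\pi^2>3$. Writing $b=\sum_{n\text{ odd}}b_n\sin nr$, we have $X=b_1$ and $\mathcal B[b]=\sum(n^2-1)b_n^2$. Thus $K=1$ is admissible.

Let $m=2$. Then $\rho\sin^2\psi=|F-\bar F|_\omega^2\le1/N$, which gives the value of $M$ in (2.9).

Write $b=\beta f+b^\perp$ with $b^\perp\perp f$. Since $\mathcal D[b]\ge|b'|_\omega^2$, the min-max principle shows that the second eigenvalue of $\mathcal D$ is at least $N$. Therefore
$$|b^\perp|_\omega^2\le\frac{\mathcal B[b]}{N-1},\qquad \mathcal D[b^\perp]\le\frac{N}{N-1}\mathcal B[b].$$
As $\mathcal D[b^\perp,f]=0$, we have
$$\langle Db^\perp,F\rangle=\langle (b^\perp)',F-\rho f'\rangle+\langle b^\perp/r,F-\rho f/r\rangle .$$
Moreover $|F-\rho f'|_\omega^2+|F-\rho f/r|_\omega^2=\rho(2-\rho)$. Hence $X=\sqrt\rho\,\beta+Y$ with $Y^2\le(2-\rho)\mathcal D[b^\perp]$, and
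$$\rho\beta^2\le\Bigl(1+\frac{(2-\rho)N}{N-1}\Bigr)\bigl(X^2+\mathcal B[b]\bigr).$$
Together with the bound on $b^\perp$, this gives (2.8) with the stated $K$. Finally,
$$M-K-2=N-1-\frac{4N-2}{\rho(N-1)},$$
which is positive by (2.2). ∎

### §2.2. Invariant subspaces

We replace $\cos x$ in the Lamé wave by an arbitrary amplitude. Put
$$\mathbf v_\alpha:=(\alpha F,\,-\alpha'f),\qquad \mathbf T:=\{\mathbf v_\alpha:\ \alpha\in H^2(0,\infty),\ \alpha'(0)=0\}.$$
These fields are purely transverse, that is, divergence-free. The requirement $\alpha'(0)=0$ says that they satisfy the DF conditions on the end.

Define a bounded operator $\ell:\mathbf H\to L^2(0,\infty)$ and a closed subspace $\mathbf V$ by
$$(\ell\mathbf u)(x):=\langle\gamma(x,\cdot),f\rangle+2\langle a(x,\cdot),F\rangle,\qquad \mathbf V:=\ker\ell .$$
Neither $\mathbf T$ nor $\mathbf V$ depends on $\lambda$.

**Proposition 2.3.** *We have $\mathbf H=\mathbf V\oplus\mathbf T$, and the two subspaces are $Q_\lambda$-orthogonal for every $\lambda$. The projection $\Pi$ onto $\mathbf V$ along $\mathbf T$ satisfies*
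$$\|\mathbf u-\Pi\mathbf u\|_{H^1}\le C\|\ell\mathbf u\|. \tag{2.10}$$
*Every eigenfunction of $\mathcal L$ with eigenvalue $\Lambda_L$ belongs to $\mathbf V$.*

*Proof.* The shear strain of $\mathbf v_\alpha$ is $-(\alpha''+\alpha)f$, so
$$\ell\mathbf v_\alpha=-\alpha''+\kappa\alpha .$$
Since $\kappa\ge1$, this operator with the Neumann condition is an isomorphism onto $L^2(0,\infty)$. This proves the decomposition and (2.10).

Next use $\operatorname{div}\mathbf v_\alpha=0$ and $\mathcal B[b,f]=0$, and integrate by parts in $x$. For $\mathbf u\in\mathbf H$ and $\mathbf v_\alpha\in\mathbf T$ we get
$$Q_\lambda[\mathbf u,\mathbf v_\alpha]=-\int_0^\infty(\alpha''+\alpha)\,\ell\mathbf u\,dx. \tag{2.11}$$
This proves the orthogonality.

If $\mathbf u$ is an eigenfunction, then (2.11) vanishes for all $\alpha$, so $(\ell\mathbf u)''+\ell\mathbf u=0$. The only square integrable solution of this equation is zero. ∎

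The subspaces $\mathbf V$ and $\mathbf T$ thus reduce the pencil $\lambda\mapsto Q_\lambda$, although they do not reduce the operator $\mathcal L$. It remains to find a null vector of $Q_\lambda$ on $\mathbf V$. We define
$$\lambda_*:=\inf\{\lambda\ge0:\ Q_\lambda\ge0\text{ on }\mathbf V\},\qquad \nu_*:=\frac{\lambda_*}{2(\lambda_*+1)}. \tag{2.12}$$

### §2.3. The proof

We show in turn that $\lambda_*>0$, that $\lambda_*<\infty$, and that a minimising sequence at $\lambda_*$ cannot escape to infinity.

We call $Q_\lambda$ *coercive* if $Q_\lambda[\mathbf u]\ge\delta\|\mathbf u\|^2$ on $\mathbf V$ for some $\delta>0$. By Korn's inequality, it is equivalent to require this with the $H^1$ norm.

#### §2.3.1. Small $\lambda$: a trial field

**Lemma 2.4.** *Let $\lambda>0$, and let $g\in H^1(\omega)$ be radial, with $\langle g,F\rangle=0$ and $\langle g',f\rangle=1$. If*
$$2\lambda\rho+(4+\lambda\kappa)|g'-f|_\omega^2<2(2+\lambda\kappa)|g|_\omega^2, \tag{2.13}$$
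*then $\lambda_*>\lambda$.*

*Proof.* Put $q=1-c$ and $p=\sqrt{q+c\kappa}$. Let $\phi$ solve
$$\phi''+p\phi'+q\phi=0,\qquad \phi(0)=0,\qquad\|\phi\|=1 .$$
This function decays exponentially, and satisfies $\int\phi\phi'\,dx=0$ and $\|\phi'\|^2=q$. Set
$$w:=\phi''/c-\kappa\phi,\qquad \mathbf u:=(\phi F+wg,\ -\phi'f/c).$$
Then
$$\gamma=-2\rho\phi f+w(g'-f),\qquad \operatorname{div}\mathbf u=-\tfrac2\lambda\phi'F+w'g,$$
and both sums are orthogonal on each cross-section. It follows that $\ell\mathbf u=0$ and
$$Q_\lambda[\mathbf u]=\frac{2\rho}{c}\|\phi'\|^2+2\rho\kappa\|\phi\|^2+|g|_\omega^2\bigl((\lambda+2)\|w'\|^2-2\|w\|^2\bigr)+|g'-f|_\omega^2\|w\|^2 .$$
The equation for $\phi$ gives $cw=-p(\phi'+p\phi)$ and $cw'=pq\phi$. Therefore
$$\frac{c^2}{p^2}Q_\lambda[\mathbf u]=2c\rho-2p^2|g|_\omega^2+(p^2+q)|g'-f|_\omega^2 .$$
Multiplying by $\lambda+2$, we see that (2.13) is the inequality $Q_\lambda[\mathbf u]<0$. This persists for slightly larger $\lambda$. ∎

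Take in particular
$$g=\frac{\rho}{\langle1,F\rangle}-F,\qquad\text{for which}\quad g'=f,\quad \frac{|g|_\omega^2}{\rho}=\frac{\rho\,|1|_\omega^2}{\langle1,F\rangle^2}-1>0. \tag{2.14}$$
Then (2.13) holds for small $\lambda>0$. Hence $\lambda_*>0$.

#### §2.3.2. Large $\lambda$: a one-dimensional inequality

The next lemma extends the Hardy–Littlewood inequality $\|B'\|^2\le\|B\|^2+\|B''\|^2$ on the half-line [6, §7.8]. Like the classical argument, the proof completes a square.

**Lemma 2.5.** *Let $A,B\in H^1(0,\infty)$ take values in a real Hilbert space. If $c_1,c_2,c_3>0$ and $\frac1{c_1}+\frac1{c_2c_3}\le1$, then*
$$\|A\|^2\le c_1\|A+B'\|^2+c_2\|A'\|^2+c_3\|B\|^2 .$$

*Proof.* Put $\tau=\sqrt{c_3}$, $P=A+B'$ and $Z=A-\tau B$. Then
$$\tau^{-1}(|Z|^2)'=2\tau^{-1}(Z,A')-2(Z,P)+|A|^2+|Z|^2-c_3|B|^2 .$$
The integral of the left-hand side is nonpositive, so
$$\|A\|^2+\|Z\|^2\le c_3\|B\|^2+2\|Z\|\|P\|+2\tau^{-1}\|Z\|\|A'\| .$$
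The last two terms add up to at most $c_1\|P\|^2+c_2\|A'\|^2+\|Z\|^2$. ∎

**Proposition 2.6.** *The form $Q_\lambda$ is coercive for $\lambda>2K/(M-K-2)$.*

*Proof.* Let $\mathbf u\in\mathbf V$, and write $a=\alpha(x)F+A$ with $\langle A,F\rangle=0$. The condition $\ell\mathbf u=0$ means that
$$\gamma=-2\rho\alpha f+\gamma^\perp,\qquad \langle\gamma^\perp,f\rangle=0 .$$
Consequently
$$A_r+b_x=h:=\gamma^\perp-\kappa\alpha f, \tag{2.15}$$
and
$$\|\gamma\|^2-2\rho\|\alpha\|^2=\|\gamma^\perp\|^2+2\rho\kappa\|\alpha\|^2\ge\|h\|^2 .$$
With $X$ as in (2.8), on each cross-section we also have
$$\lambda|a_x+Db|_\omega^2+2\rho\alpha'^2\ge\lambda(\sqrt\rho\,\alpha'+X)^2+2\rho\alpha'^2\ge2cX^2 .$$
Inserting these bounds into (2.1) and using (2.8), we obtain
$$\mathcal P:=Q_\lambda[\mathbf u]+2\|A\|^2\ge\|h\|^2+2\|A_x\|^2+\frac{2c}K\|b\|^2. \tag{2.16}$$

Let $S$ send a function of $r$ to its primitive orthogonal to $F$. By (2.7), the norm of $S$ is at most $M^{-1/2}$. Put $B=Sb$. Then (2.15) gives $A+B_x=Sh$, and so
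$$\mathcal P\ge M\|A+B_x\|^2+2\|A_x\|^2+\frac{2cM}K\|B\|^2 .$$

The assumption on $\lambda$ is equivalent to $2+K/c<M$. Hence Lemma 2.5 applies with
$$(c_1,c_2,c_3)=\vartheta\,(M/2,\ 1,\ cM/K)$$
for some $\vartheta<1$. It gives $2\|A\|^2\le\vartheta\mathcal P$, and therefore $Q_\lambda[\mathbf u]\ge(1-\vartheta)\mathcal P$.

Finally, $\mathcal P$ controls $\|A\|^2$. By (2.16) it also controls $\|b\|^2$ and $\|\alpha\|^2\le\|h\|^2$. Thus it controls $\|\mathbf u\|^2$. ∎

We conclude that
$$0<\lambda_*\le\frac{2K}{M-K-2}. \tag{2.17}$$
The form $Q_\lambda$ is affine and nondecreasing in $\lambda$, and $Q_{\lambda_*}\ge0$ on $\mathbf V$. Proposition 2.6 therefore implies that
$$Q_\lambda\text{ is coercive for every }\lambda>\lambda_*. \tag{2.18}$$

#### §2.3.3. The infinite bar

Let $\mathbf V_{\mathbb R}$ be the analogue of $\mathbf V$ for the bar $\mathbb R\times\omega$. We keep the notation $Q_\lambda$ and $\ell$. The proof of Proposition 2.3 applies there without any boundary condition.

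Suppose that $Q_\lambda\ge0$ on $\mathbf V$. Proposition 2.3 and the Cauchy–Schwarz inequality then give
$$|Q_\lambda[\mathbf u,\mathbf v]|=|Q_\lambda[\mathbf u,\Pi\mathbf v]|\le C\,Q_\lambda[\mathbf u]^{1/2}\|\mathbf v\|_{H^1},\qquad\mathbf u\in\mathbf V,\ \mathbf v\in\mathbf H. \tag{2.19}$$

The following proof cuts off a threshold wave slowly, a familiar device in the theory of trapped modes and surface waves [3, 8, 13].

**Proposition 2.7.** *Suppose that $\lambda>0$ and $Q_\lambda\ge0$ on $\mathbf V$. Then there is $\delta>0$ such that $Q_\lambda[\mathbf u]\ge\delta\|\mathbf u\|^2$ on $\mathbf V_{\mathbb R}$.*

*Proof.* We complexify the spaces. For a wave $\mathbf W=e^{i\xi x}(A(r),iB(r))$ with $\xi\in\mathbb R$, the value of $Q_\lambda$ per unit length is
$$q_\xi=\lambda|\xi A+DB|_\omega^2+|A'-\xi B|_\omega^2+2(\xi^2-1)|A|_\omega^2+2\mathcal B[B].$$
The condition $\ell\mathbf W=0$ reads $\langle A'-\xi B,f\rangle+2\langle A,F\rangle=0$. Both expressions have real coefficients.

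**Step 1:** *A threshold wave.* Suppose that the conclusion fails. By Plancherel's theorem there are waves $\mathbf W_j$ with real profiles of unit norm such that $\ell\mathbf W_j=0$ and $q_{\xi_j}\le1/j$.

Korn's inequality on $(0,1)\times\omega$ bounds both $\xi_j$ and the $H^1$ norms of the profiles. By compactness and weak lower semicontinuity, we obtain a wave $\mathbf W\ne0$ with real $A,B$ such that $\ell\mathbf W=0$ and $q_\xi\le0$.

**Step 2:** *Cutting off.* Let $\chi\in C_c^\infty[0,\infty)$ be real and equal to $1$ near $0$, and put $\chi_L(x)=\chi(x/L)$. Because $A$ and $B$ are real, there are no cross terms, and
$$Q_\lambda[\chi_L\mathbf W]=q_\xi\|\chi_L\|^2+\bigl((\lambda+2)|A|_\omega^2+|B|_\omega^2\bigr)\|\chi_L'\|^2\le C/L .$$
Also, $\ell(\chi_L\mathbf W)=i\chi_L'e^{i\xi x}\langle B,f\rangle$ has norm $O(L^{-1/2})$. By Proposition 2.3, the field $\mathbf u_L=\Pi(\chi_L\mathbf W)$ satisfies
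$$\|\mathbf u_L-\chi_L\mathbf W\|_{H^1}^2\le C/L,\qquad Q_\lambda[\mathbf u_L]\le C/L .$$
Letting $L\to\infty$ in (2.19), we get $Q_\lambda[\mathbf W,\mathbf v]=0$ for all $\mathbf v\in\mathbf H$ with bounded support.

**Step 3:** *The wave vanishes.* Take $\mathbf v$ to be a fixed profile times a real function $\eta\in C_c^\infty[0,\infty)$. The last identity takes the form
$$\int_0^\infty e^{i\xi x}(C_1\eta'+C_2\eta)\,dx=0 .$$
Since $\eta(0)$ is unrestricted, this forces $C_1=C_2=0$.

For $\mathbf v=(0,\eta h)$, the equation $C_1=0$ gives $A'=\xi B$. For $\mathbf v=(\eta g,0)$, the equation $C_2=0$ reads
$$\langle A'-\xi B,g'\rangle=2\langle A,g\rangle ,$$
so $A=0$. The equation $C_1=0$ for the same fields now gives $\lambda DB=0$.

Thus $2\mathcal B[B]=q_\xi\le0$, and $B$ is a multiple of $f$. Since $\lambda>0$ and $Df=F\ne0$, we get $B=0$. This contradicts $\mathbf W\ne0$. ∎

#### §2.3.4. Putting things together

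Write $Q=Q_{\lambda_*}$. This form is nonnegative on $\mathbf V$. It is not coercive, since otherwise $\lambda_*>0$ could be decreased in (2.12). So there are $\mathbf u_j\in\mathbf V$ with
$$\|\mathbf u_j\|=1,\qquad Q[\mathbf u_j]\to0 .$$
By Korn's inequality we may assume that $\mathbf u_j\rightharpoonup\mathbf u$ in $H^1$. By (2.19), $Q[\mathbf u,\mathbf v]=0$ for all $\mathbf v\in\mathbf H$.

Suppose that $\mathbf u=0$. Then $\mathbf u_j\to0$ in $L^2((0,1)\times\omega)$. Let $\zeta(x)$ be smooth, vanish near $0$ and equal $1$ for $x\ge1$. We have
$$Q[\zeta\mathbf u_j]=Q[\mathbf u_j,\zeta^2\mathbf u_j]+(\lambda_*+2)\|\zeta'a_j\|^2+\|\zeta'b_j\|^2\to0,$$
where we used (2.19) for the first term. Moreover $\|\zeta\mathbf u_j\|\to1$, and $\ell(\zeta\mathbf u_j)=\zeta'\langle b_j,f\rangle\to0$ in $L^2$.

Extend $\zeta\mathbf u_j$ by zero to the infinite bar and project it onto $\mathbf V_{\mathbb R}$. By (2.10) this changes it by $o(1)$ in $H^1$. The resulting sequence contradicts Proposition 2.7. Hence $\mathbf u\ne0$, and $\Lambda_L$ is an eigenvalue for $\lambda=\lambda_*$. By (2.17), $\nu_*\in(0,1/2)$.

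For $\lambda>\lambda_*$, an eigenfunction would lie in $\mathbf V$ by Proposition 2.3 and would satisfy $Q_\lambda[\mathbf u]=0$. This is impossible by (2.18). Theorem 1.3 is proved. ∎

## §3. Explicit examples

We now estimate $\lambda_*$ in each geometry. The values $\lambda=1/4,\ 2/3,\ 1$ correspond to $\nu=1/10,\ 1/5,\ 1/4$.

### §3.1. The two-dimensional example

#### §3.1.1. The lower bound

For the semi-strip $\rho=\kappa=1$. Take
$$g=\tfrac12r\sin r-\tfrac14\cos r .$$
Direct integration gives $\langle g,F\rangle=0$, $\langle g',f\rangle=1$ and
$$|g|_\omega^2=\tfrac14+\varepsilon,\qquad|g'-f|_\omega^2=\varepsilon,\qquad\text{where }\varepsilon=\frac{\pi^2-9}{48}>0 .$$
Condition (2.13) becomes $\lambda(3/2-\varepsilon)<1$. Hence $\lambda_*>2/3$.

#### §3.1.2. Separation of variables

We expand in the orthonormal bases which separate variables under DF conditions on the lateral sides, as for the flat cylinders of [2]. With $n$ running over the odd positive integers and $s_n=\sin(n\pi/2)$, write
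$$a=\sum s_na_n(x)\cos nr,\qquad b=\sum s_nb_n(x)\sin nr,\qquad\gamma=\sum s_n\gamma_n(x)\sin nr .$$
Then $Q_\lambda=\sum T_n$, where
$$T_n=\lambda\|a_n'+nb_n\|^2+\|\gamma_n\|^2+2\|a_n'\|^2-2\|a_n\|^2+2(n^2-1)\|b_n\|^2 .$$

Integration by parts in $r$ gives
$$\gamma_n=b_n'-na_n+\tfrac4\pi a(x,\pi/2).$$
The modes are thus coupled only through the trace of $a$ on the free side. On $\mathbf V$ we have $\gamma_1=-2a_1$, which determines this trace, and we obtain
$$na_n+(b_1-b_n)'=-(a_1+\gamma_n). \tag{3.1}$$

Using $\gamma_1=-2a_1$ and minimising pointwise over $a_1'$, we find
$$T_1\ge2G,\qquad G:=\|a_1\|^2+c\|b_1\|^2 .$$
For $n\ge3$ we have
$$T_n\ge\|\gamma_n\|^2+2c_2\|a_n'\|^2+2d_n\|b_n\|^2-2\|a_n\|^2,$$
with the following constants.

| $\lambda$ | $c$ | $c_2$ | $d_n$ | $E:=1+1/(c\,c_2)$ |
|---|---|---|---|---|
| $1$ | $1/3$ | $5/4$ | $(n^2-2)/2$ | $17/5$ |
| $2/3$ | $1/4$ | $1$ | $n^2-1$ | $5$ |

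The first row uses $(z_1+z_2)^2\ge\frac12z_1^2-z_2^2$. The second discards the term containing $\lambda$.

Put $A=a_n$ and $B=(b_1-b_n)/n$. For $\theta>0$, formula (3.1) and the Cauchy–Schwarz inequality give
$$\tfrac12T_n+\theta G\ge c_1\|A+B'\|^2+c_2\|A'\|^2+c_3\|B\|^2-\|A\|^2, \tag{3.2}$$
where
$$c_1=\frac{n^2}{2+1/\theta},\qquad c_3=\frac{n^2}{1/d_n+1/(c\theta)} .$$
In both rows of the table $1/(c_2d_n)<1/4$. So the choice
$$\theta_n=\frac{E}{n^2-9/4} \tag{3.3}$$
satisfies the hypothesis of Lemma 2.5 strictly. Applying the lemma with a slightly smaller $c_2$, we get
$$\tfrac12T_n+\theta_nG\ge\delta_n\|a_n'\|^2\quad\text{with }\delta_n>0. \tag{3.4}$$

Suppose that (3.4) holds for all $n\ge3$, with weights satisfying $\sum_{n\ge3}\theta_n<1$. Then $Q_\lambda[\mathbf u]\ge0$. Equality forces $G=0$ and $a_n=0$ for all $n$, and then $b_n=0$ for all $n$. So $Q_\lambda[\mathbf u]>0$ unless $\mathbf u=0$.

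To sum the weights, we use the partial fraction expansion of the tangent:
$$\sum_{n\ge3,\ n\text{ odd}}\frac1{n^2-9/4}=\frac45-\frac\pi6<0.277. \tag{3.5}$$

#### §3.1.3. The upper bound and uniqueness

For $\lambda=1$, the weights (3.3) add up to less than $\frac{17}5\cdot0.277<1$. Hence $Q_1$ is positive on $\mathbf V\setminus\{0\}$. Since $Q_{\lambda_*}$ has a null vector there, $\lambda_*<1$.

Now let $\lambda=2/3$, and impose the single extra condition $a_3(0)=0$. For $n\ge5$ we keep the weights (3.3). Their sum is less than $5(0.277-4/27)<2/3$.

For $n=3$ take $\theta_3=1/3$, so that $c_1=9/5$, $c_2=1$ and $c_3=72/97$ in (3.2). Since $A(0)=0$, integration by parts gives
$$\|A\|^2\le\|A\|\|A+B'\|+\|A'\|\|B\| .$$
Therefore
$$\|A\|^2\le\tfrac98\|A+B'\|^2+\tfrac32\|A'\|\|B\|\le\tfrac98\|A+B'\|^2+\tfrac45\|A'\|^2+\tfrac{45}{64}\|B\|^2 .$$
As $45/64<72/97$, inequality (3.4) holds for $n=3$ too. So $Q_{2/3}$ is positive definite on a subspace of codimension one in $\mathbf V$.

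Consequently, for $\lambda\ge2/3$, the form $Q_\lambda$ cannot be nonpositive on a two-dimensional subspace of $\mathbf V$. This shows that the eigenvalue at $\lambda_*$ is simple.

If $2/3\le\lambda<\lambda_*$, there is a field $\mathbf v\in\mathbf V$ with $Q_\lambda[\mathbf v]<0$. An eigenfunction with eigenvalue $\Lambda_L$ would span a two-dimensional nonpositive subspace together with $\mathbf v$, so none exists. This proves Theorem 1.4(a). ∎

### §3.2. Three-dimensional examples

#### §3.2.1. The rod

For $m=2$ we have
$$|1|_\omega^2=\tfrac12(r_1^2-r_0^2),\qquad \langle1,F\rangle=r_1f_1-r_0f_0 .$$
With the profile (2.14) and $\lambda=1/4$, condition (2.13) reads
$$(8+\kappa)\left(\frac{\rho\,(1-t^2)}{2f_1^2(1-ts)^2}-1\right)>1. \tag{3.6}$$

For the rod $t=s=0$ and $r_1=R$. By (2.3), the left-hand side of (3.6) equals
$$\Bigl(8+\frac{R^2+3}{R^2-1}\Bigr)\frac{R^2-3}4>10.67\cdot0.097>1 .$$
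Hence $\lambda_*>1/4$, which is Theorem 1.4(b). ∎

#### §3.2.2. Tubes

We study $\lambda_*$ as a function of $t\in(0,1)$.

*Thick tubes.* As $t\to0$, formula (2.6) gives $s\to0$. The function $f$ is a multiple of $J_1+\beta Y_1$, where $\beta=-J_1'(r_0)/Y_1'(r_0)\to0$. Since $f'(r_1)=0$ and $1<r_1\le R$, it follows that $r_1\to R$. By (2.3), the left-hand side of (3.6) tends to its value for the rod. So $\lambda_*(t)>1/4$ for small $t$.

*Thin tubes.* As $t\to1$, formula (2.5) gives $N\to\infty$. By (2.9), $M\to\infty$ while $K$ stays bounded. Hence $\lambda_*(t)\to0$ by (2.17).

*Continuity.* Map $(r_0,r_1)$ affinely onto $(0,1)$. This identifies all the spaces $\mathbf H$ with $H^1((0,\infty)\times(0,1))^2$. The eigenvalue problem for (1.1) is regular and its lowest eigenvalue is simple. So $r_0$, $r_1$ and $f\in C^2$ depend continuously on $t$. Therefore the forms $Q_\lambda$ and the projections $\Pi=\Pi_t$ are norm continuous in $t$.

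Fix $t_0\in(0,1)$. If $\lambda<\lambda_*(t_0)$, then $Q_\lambda$ is negative on some $\mathbf u\in\mathbf V_{t_0}$. It remains negative on $\Pi_t\mathbf u$ for $t$ near $t_0$.

If $\lambda>\lambda_*(t_0)$, then $Q_\lambda$ is coercive at $t_0$ by (2.18). It remains coercive for $t$ near $t_0$, because
$$\|\mathbf u-\Pi_{t_0}\mathbf u\|_{H^1}\le\|\Pi_t-\Pi_{t_0}\|\,\|\mathbf u\|_{H^1}\qquad\text{for }\mathbf u\in\mathbf V_t .$$

These two statements show that $\lambda_*$ is continuous. By the intermediate value theorem it takes every value in $(0,1/4]$, which is Theorem 1.4(c). ∎
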